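# FULL-COLOUR QCD EVENT GENERATION IN SUBEXPONENTIAL TIME

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Experience from earlier generators
3. Extrapolation to small angles
4. Monte Carlo description
5. Standardization
6. Summary and Recommendations

## 1 Introduction

This report concerns colour interference in QCD generators, for processes such as $e^+e^-\to q\bar q$ and $e^+e^-\to q_1\bar q_2q_3\bar q_4$. The LEP 2 survey of Knowles, Sjöstrand et al. [1] met the problem in the four-quark case. There are two colour flows, and

$$|A|^2=|A_{\rm I}|^2+|A_{\rm II}|^2+\Delta .$$

No correct treatment of the interference $\Delta$ was known. The survey proposed to drop it when choosing a flow, and to estimate an uncertainty by reassigning it. Every radiated gluon raises the same problem again.

For soft gluons the correct evolution is now known, and the remaining obstacle is cost. Each gluon multiplies the size of the colour state by eight. To our knowledge, no classical generator of unit-weight events has been shown to reach a prescribed accuracy at three colours in less than exponential time in the multiplicity.

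We show that this can be done. At a fixed range of gluon energies, let the mean multiplicity $\bar n$ grow as the collinear cut-off is lowered. Then for every $\delta>0$, unit-weight events of the full-colour soft cascade can be generated in time

$$\exp\big[C(\bar n/\epsilon)^{\delta}\big],$$

with the probability of every set of events correct to within $\epsilon$. The term $\Delta$ and all virtual colour exchanges are included, and there is no expansion in the number of colours. The reason is coherence. An angular region may hold many gluons, but its net colour charge stays small, so it becomes entangled only slowly with the rest of the event.

We first review earlier work and state the result precisely. Next come bounds on local colour charges, followed by the generator and its error analysis. Finally we return to the four-fermion interface. The result is asymptotic and confined to the soft approximation. No program has been run.

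## 2 Experience from earlier generators

### 2.1 Beyond leading colour

Colour matrix element corrections restore the interference in real emission [2]. Amplitude evolution also treats virtual exchanges, with weighted events and systematic expansions about simpler colour structures [3,4]. Inexpensive corrections to dipole showers give the right colour factors for emissions well separated in angle [5]. The random walk of Wilson lines due to Weigert and to Hatta and Ueda [6] gives veto probabilities at three colours, but not exclusive events.

Three recent papers are closest to the present one.

- Chargeishvili [7] evolves colour states of up to fifteen gluons exactly. He finds numerically that an angular hierarchy helps their compression.
- Plätzer, Spannowsky and Williams [8] generate the shower as a quantum trajectory on a growing matrix product state, and find that grouping partons by jet improves it. Their evidence on accuracy is numerical. Their general bound allows the bond dimension to grow ninefold at each real emission.
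- Araz et al. [9] generate unit-weight showers on a quantum computer. They give the exponential size of colour space as the reason why large showers cannot be simulated classically.

The use of trajectories on a tensor network is therefore due to [8]. What we add is a version with a proved error and a subexponential cost.

The proof borrows the Wilson-line representation [6] and randomly shifted grids [10]. It also borrows the method of Kim et al. [11], who control truncation errors in Hamiltonian evolution through the sum of Schmidt coefficients. That method needs a bound on the interaction across each cut, and the direct bound for the cascade is quadratic in the multiplicity. Most of our work goes into replacing it by an arbitrarily small power.

### 2.2 The soft-gluon cascade

The gauge group is $SU(N)$. The hard process gives $m$ massless partons in a normalized colour singlet state $\psi_0$. Directions are unit vectors, $|z-w|$ is the chord length and $dw=d\Omega/4\pi$. Gluons are ordered in $t=(\alpha_s/\pi)\ln(E_{\max}/E)$, with $0\le t\le Y$.

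The eikonal current from a parton at $z$ to a gluon at $w$ is

$$\phi(w,z)=\frac{z-(z\cdot w)w}{1-z\cdot w+\theta^2},\qquad L=\ln(1/\theta)\ge1, \tag{1}$$

where $\theta$ is the collinear cut-off. It satisfies

$$\phi(w,w)=0,\qquad|\phi|\lesssim\frac1{|w-z|+\theta},\qquad|\nabla_z\phi|\lesssim\frac1{(|w-z|+\theta)^2}. \tag{2}$$

Constants in $\lesssim$ may depend on $N,m,Y$ and, from section 3.3 on, on auxiliary exponents. They never depend on $\theta$, on $\epsilon$ or on the size of an angular cell.

For a real function $f$, put $Q_a(f)=\sum_if(z_i)T_i^a$, summed over the partons present. The emission operator and the total rate are

$$E_\lambda(w)=\sum_bJ^b_\lambda(w)\otimes|b\rangle,\qquad J^b_\lambda(w)=Q_b\big(\phi_\lambda(w,\cdot)\big),\qquad\Gamma=\int dw\sum_\lambda E_\lambda^\dagger E_\lambda . \tag{3}$$

The sum over the Cartesian index $\lambda$ is the polarization sum. A history $h$ is a list of emissions $(t_k,w_k,\lambda_k)$. Its probability density at time $t$ is the squared norm of the singlet vector

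$$\psi_h=e^{-(t-t_k)\Gamma/2}E_{\lambda_k}(w_k)\cdots E_{\lambda_1}(w_1)e^{-t_1\Gamma/2}\psi_0 . \tag{4}$$

This is the evolution of [4,8,9], with a smooth cut-off in place of excluded cones. Coulomb phases drop out because all partons are outgoing. We write $\langle\cdot\rangle$ for an expectation in the normalized state, and $\mathbb E$ for the average over histories and any auxiliary random variables.

**Theorem.** *Fix $N$, $m$, $Y$ and $\delta>0$, and put $\nu=e^{\sqrt L}$. There are a constant $C$ and a classical algorithm with the following properties, for every $L\ge1$, every $0<\epsilon<1$ and every hard singlet state with directions at least $\theta$ apart.*

1. *It returns events of unit weight, whose distribution is within $\epsilon$ of that defined by (4) at $t=Y$ in total variation.*
2. *It also returns a colour state. The joint ensemble of histories and colour states is within $\epsilon$ of the exact one in trace distance.*
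3. *It uses at most $\exp[C(\nu/\epsilon)^\delta]$ operations per event.*

We count operations on real numbers, and singular value decompositions have polynomial cost. Evaluating a two-parton eikonal integral and sampling the one-parton density $|\phi|^2$ count as elementary operations.

The standard double-logarithmic multiplicity, for fixed hard directions, is $\ln\bar n\simeq\sqrt{8NYL}$ [12]. Thus $\nu$ is a fixed power of $\bar n$, and the theorem takes the form quoted in the Introduction. The proof of the theorem does not use this formula.

## 3 Extrapolation to small angles

### 3.1 Wilson lines

Observables evolve with the generator

$$\mathcal DO=\int dw\sum_\lambda E_\lambda^\dagger OE_\lambda-\tfrac12\{\Gamma,O\}.$$

We first check that only finitely many gluons are emitted. The colour commutation relations give

$$\mathcal D\,\mathbf Q(f)^2=N\int dw\Big[\sum_\lambda\mathbf Q\big(\phi_\lambda(f-f(w))\big)^2+\mathbf Q(f)\cdot\mathbf Q\big(|\phi|^2(f(w)-f)\big)\Big],$$

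where $\phi=\phi(w,\cdot)$ and colour indices are summed. Let $\Xi=\sum_k\mathbf Q(f_k)^2$, with $(f_k)$ an orthonormal basis of the Sobolev space $H^2$ on the sphere. At fixed $\theta$, the maps applied to $f$ on the right are bounded on $H^2$. Hence $\mathcal D\Xi\le C_\theta\Xi$. The parton number $n$ obeys $\mathcal Dn=\Gamma\le C_\theta\Xi$. Gronwall's inequality now bounds $\mathbb E\langle n+\Xi\rangle$ for the cascade stopped at any given multiplicity, uniformly in that multiplicity. So the cascade does not explode.

Assign a matrix $U_z\in SU(N)$ to each direction. Let $\mathcal U=\bigotimes_iU_{z_i}$, each factor in the representation of its parton. For each $(w,\lambda,b)$ define a derivation $X$ by

$$XU_z=i\phi_\lambda(w,z)\big(T^bU_z-U_zU_w^{-1}T^bU_w\big).$$

If $O$ is the adjoint matrix of $U_w$, then $X\mathcal U=i(J^b_\lambda\,\mathcal U-O_{bc}\,\mathcal UJ^c_\lambda)$. Also $XO=0$, because $\phi(w,w)=0$. Applying $X$ again gives

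$$\tfrac12\int dw\sum_{\lambda,b}X^2\,\mathcal U=\mathcal D\,\mathcal U. \tag{5}$$

Let $U_z(t)$ solve the Stratonovich equation in which each $X$ is driven by an independent white noise in $(t,w)$. For $\theta>0$ its Itô coefficients are polynomials in unitary matrices, with bounded kernels. Picard iteration therefore gives a solution that is smooth in parameters of the initial data, with finite moments of all derivatives.

By (5), the noise average of $\mathcal U[U(t)]$ is a bounded solution of $\partial_tO=\mathcal DO$. Such solutions are unique in the absence of explosion. We obtain the known duality [6]

$$\mathbb E\big\langle\mathcal U[U(0)]\big\rangle_t=\mathbb E\,\langle\psi_0|\,\mathcal U[U(t)]\,|\psi_0\rangle. \tag{6}$$

We take $U_z(0)=\exp(isf(z)T^3)$. The left side is then the characteristic function of $Q_3(f)$, and its Taylor coefficients in $s$ give the moments.

The right side depends only on the dipole matrices $V_{zz'}=U_zU_{z'}^{-1}$. Write $\phi=\phi(w,z)$ and $\phi'=\phi(w,z')$. Then

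$$XV_{zz'}=i\big[\phi_\lambda T^bV_{zz'}-\phi'_\lambda V_{zz'}T^b-(\phi-\phi')_\lambda V_{zw}T^bV_{wz'}\big]. \tag{7}$$

Put $H_{zz'}=1-\operatorname{tr}V_{zz'}/N$. Equation (5) for a $q\bar q$ singlet and the Fierz identity give Balitsky's equation [13],

$$\partial_t\mathbb EH_{zz'}=\mathcal L\,\mathbb EH_{zz'}-\frac N2\int dw\,|\phi-\phi'|^2\,\mathbb E[H_{zw}H_{wz'}], \tag{8}$$

$$\mathcal Lu(z,z')=\frac N2\int dw\,|\phi-\phi'|^2\big[u(z,w)+u(w,z')-u(z,z')\big].$$

Finally, write $V_{z_iz_1}=e^{i\Theta_i}$ for the hard partons, as series in $s$, and let $c_{ij}=\langle\psi_0|T_i\cdot T_j|\psi_0\rangle$. A singlet has $\langle T_i^a\rangle=0$, $\langle T_i^aT_j^b\rangle=\delta^{ab}c_{ij}/(N^2-1)$ and $\sum_jc_{ij}=0$. Since $H_{z_iz_j}=\sum_a(\Theta_i^a-\Theta_j^a)^2/4N+O(\Theta^3)$, it follows that

$$\langle\psi_0|\,\mathcal U\,|\psi_0\rangle=1+\frac1{C_F}\sum_{i<j}c_{ij}H_{z_iz_j}+O(\Theta^3). \tag{9}$$

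### 3.2 Mean multiplicity

Let $r=|z-z'|$ and $d=\min(|w-z|,|w-z'|)$. From (2),

$$(|\phi|+|\phi'|)\,|\phi-\phi'|\lesssim d^{-2}\min(1,r/d). \tag{10}$$

Take $0<\kappa\le1/2$ and $u=r^\kappa$. By subadditivity, the bracket in $\mathcal Lu$ lies between $0$ and $2d^\kappa$. The semigroup $e^{t\mathcal L}$ preserves positivity, since its only negative term is diagonal. Therefore

$$\int dw\,|\phi-\phi'|^2d^\kappa\lesssim\frac{r^\kappa}\kappa,\qquad e^{t\mathcal L}r^\kappa\le e^{C_0t/\kappa}r^\kappa, \tag{11}$$

where $C_0$ depends only on $N$.

The last term of (8) starts at order $s^4$. At order $s^2$, equations (6), (8) and (9) thus give the BFKL form of the mean rate (compare [14]),

$$\mathbb E\langle\Gamma\rangle_t=-\sum_{i<j}c_{ij}\,(e^{t\mathcal L}u_0)(z_i,z_j),\qquad u_0=\int dw\,|\phi-\phi'|^2\lesssim\frac{(r/\theta)^\kappa}{\kappa}. \tag{12}$$

The choice $\kappa=\min(1/2,L^{-1/2})$ yields

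$$\bar n\lesssim\nu^a,\qquad a=(C_0+1)Y+2. \tag{13}$$

For $e^+e^-\to q\bar q$, the converse relation between $\bar n$ and $\nu$ can be checked without using [12]. Let $\kappa=L^{-1/2}\le1/2$. For a large constant $A$ and $\theta\le d\le r/A$, we have $|\phi-\phi'|^2\gtrsim d^{-2}$, and the bracket is at least $d^\kappa/2$. Hence $\mathcal Lr^\kappa\ge(c/\kappa)[r^\kappa-(A\theta)^\kappa]$ for some $c>0$.

Let $M_\kappa(t)$ be $e^{t\mathcal L}r^\kappa$ evaluated on the hard pair. Since $M_0$ is increasing,

$$\partial_tM_\kappa\ge(c/\kappa)\big[M_\kappa-(A\theta)^\kappa M_0(Y)\big].$$

So either $(A\theta)^\kappa M_0(Y)\ge1/2$, or $2^\kappa M_0(Y)\ge M_\kappa(Y)\ge e^{cY/\kappa}/2$. By (12), $\bar n=2+(2C_F/N)(M_0(Y)-1)$. In both cases $\bar n\gtrsim\nu^{\min(1,cY)}$.

### 3.3 Local colour charges

Take a cubic grid of unit side in $\mathbb R^3$, with any offset, together with its dyadic refinements. A *cell* of level $j$ is a cube of side $\ell=2^{-j}$ that meets the sphere.

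Fix $0<\gamma\le1/4$. For a cell $S$, choose a point $x_S\in S$ on the sphere and define

$$R(z)=\ell+|z-x_S|,\qquad\rho_S(z)=\big(\ell/R(z)\big)^{3/4},$$

$$\omega_S(z,z')=\big(\rho_S(z)+\rho_S(z')\big)\min\Big(1,\frac{|z-z'|}{\min(R(z),R(z'))}\Big)^\gamma .$$

There are $O(R^2/\ell^2)$ cells of one level within distance $R\ge\ell$ of a point. Hence, summing over one level,

$$\sum_S\rho_S(z)^3\lesssim1. \tag{14}$$

Below, $\|\cdot\|_q$ is the $L^q$ norm of a random variable, with $q\ge2$.

**Proposition.** *For each cell $S$ of one level let $f_S$ be a continuous real function, possibly random but independent of the cascade. Suppose that $\|f_S(z)-f_S(z')\|_q\le b_q\,\omega_S(z,z')$ for all $q$. Then for integers $p\ge2$ and $t\le Y$,*

$$\sum_S\mathbb E\big\langle Q_3(f_S)^{2p}\big\rangle_t\le C\,\nu^a(1+\theta/\ell). \tag{15}$$

*The constant $C$ depends on $p$, $\gamma$ and the $b_q$. The exponent $a$, given by (13), does not.*

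That $a$ is independent of $p$ is what will make the largest charge in an event smaller than any power of the multiplicity. The proof has three steps.

**Step 1: an angular integral.** Fix $S,z,z'$ and put $\omega_*(w)=\min(\omega(z,w),\omega(z',w))$. We claim that for $k=1,2$,

$$\int dw\,(|\phi|+|\phi'|)\,|\phi-\phi'|\,\omega_*(w)^k\lesssim\omega(z,z')^k. \tag{16}$$

Assume $R(z)\le R(z')$. By (10) it is enough to integrate $\omega_*^k$ against $|w-y|^{-2}\min(1,r/|w-y|)$, for $y=z$ and for $y=z'$.

On the disc $|w-y|\le R(y)/2$ we have $\omega_*\lesssim\rho(y)(|w-y|/R(y))^\gamma$. This region contributes $\lesssim\rho(y)^k\min(1,r/R(y))^{k\gamma}$, which is at most $\omega(z,z')^k$.

Outside the disc use $\omega_*\le\rho(w)+\rho(z')$. Splitting the integral at $R(w)=2R(y)$, and using $0<3k/4<2$, gives

$$\int_{|w-y|>R(y)/2}dw\,|w-y|^{-2}\rho(w)^k\lesssim\rho(y)^k.$$

The $\rho(w)$ term therefore contributes $\lesssim\rho(y)^k\min(1,r/R(y))$.

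The $\rho(z')$ term contributes $\lesssim\rho(z')^k\ln(1+r/R(z))$. For $r\le R(z)$ this is at most $\rho(z)^kr/R(z)$. For larger $r$ it is $\lesssim\rho(z)^k$, because $r\le2R(z')$ and $\rho(z')/\rho(z)=(R(z)/R(z'))^{3/4}$. This proves (16).

**Step 2: dipole matrices.** Start the Wilson lines from $f=f_S$ and expand $V_{zz'}=1+\sum_{k\ge1}s^kV^{(k)}_{zz'}$. We claim that for all $k$, $q$ and $t\le Y$,

$$v_{k,q}(t):=\sup_{z\ne z'}\frac{\|V^{(k)}_{zz'}(t)\|_q}{\omega(z,z')}\lesssim1. \tag{17}$$

This holds at $t=0$ by hypothesis. We argue by induction on $k$, for all $q$ together.

Fix $z,z'$ and write $V=V_{zz'}$. For each $w$, let $y\in\{z,z'\}$ attain the minimum in $\omega_*(w)$, and let $y'$ be the other point. Equation (7) becomes

$$XV=i\phi_\lambda(w,y')[T^b,V]+(\phi-\phi')_\lambda F,$$

$$F=\begin{cases}i\,(T^b-V_{zw}T^bV_{wz})\,V,&y=z,\\ i\,V\,(T^b-V_{z'w}T^bV_{wz'}),&y=z'.\end{cases}$$

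The commutator is a pure colour rotation. To remove it, let the unitary matrix $g(t)$ be driven by the same noise, with $Xg=i\phi_\lambda(w,y')T^bg$ and $g(0)=1$. Since $g$ does not depend on $s$, the Taylor coefficients of $\tilde V=g^{-1}Vg$ have the same norms as those of $V$. Moreover

$$X\tilde V=(\phi-\phi')_\lambda\,g^{-1}Fg,\qquad X^2\tilde V=(\phi-\phi')_\lambda\,X(g^{-1}Fg).$$

The polynomial $F$ is a sum of terms that each contain a factor $V_{yw}-1$ or $V_{wy}-1$. This remains true after applying $X$, because (7) gives $XV_{yw}=i\phi_\lambda(w,y)[T^b,V_{yw}]$, and likewise for $V_{wy}$. Applying $X$ brings coefficients $\lesssim|\phi|+|\phi'|$.

Consider such a term at order $s^k$. Either the distinguished factor carries the whole order $k$, or every factor has lower order. In the second case we use Hölder's inequality, the induction hypothesis and $\omega\le2$. In both cases

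$$\|X\tilde V^{(k)}\|_q\lesssim|\phi-\phi'|\,\omega_*(w)\,(1+v_{k,q}),$$

$$\|X^2\tilde V^{(k)}\|_q\lesssim(|\phi|+|\phi'|)\,|\phi-\phi'|\,\omega_*(w)\,(1+v_{k,q}).$$

These are the noise and drift coefficients in Itô's formula for $\tilde V^{(k)}$. The Burkholder–Davis–Gundy and Minkowski inequalities, with (16), give

$$v_{k,q}(t)^2\lesssim1+\int_0^tdt'\,v_{k,q}(t')^2.$$

The left side is finite and bounded on $[0,Y]$ at fixed $\theta$, because $|\phi-\phi'|\le C_\theta r$ and all moments are finite. Gronwall's inequality proves (17).

**Step 3: the sum over cells.** By (17), every Taylor coefficient of $\ln V_{zz'}$ is $\lesssim\omega_S(z,z')$ in every $L^q$. The cubic remainder in (9) therefore contributes $\lesssim\sum_i\rho_S(z_i)^3$ at order $s^{2p}$. Its sum over $S$ is bounded, by (14).

Since $\operatorname{tr}\ln V=0$, the coefficients of $H_{zz'}$ are $\lesssim\omega_S(z,z')^2$ in every $L^q$. Let $u_S$ be the coefficient of $s^{2p}$ in $\mathbb EH$, and take $\kappa=\min(2\gamma,L^{-1/2})$. As $p\ge2$, equation (14) gives

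$$\sum_S|u_S(0)|\lesssim\sum_S\omega_S(z,z')^4\lesssim(r/\ell)^\kappa,\qquad\sum_S\omega_S(z,w)^2\omega_S(w,z')^2\lesssim(d/\ell)^\kappa.$$

Treat the last term of (8) as a source. By (11), its absolute value summed over $S$ is $\lesssim(r/\ell)^\kappa/\kappa$. Duhamel's formula and the second bound in (11) then give

$$\sum_S|u_S(t)|\lesssim(1+Y/\kappa)\,e^{C_0Y/\kappa}(r/\ell)^\kappa\lesssim\nu^a(1+\theta/\ell).$$

Here we used $1/\kappa\le\sqrt L+1/(2\gamma)$ and $\ell^{-\kappa}\le\nu(1+\theta/\ell)$. Equations (6) and (9) now give (15). ∎

### 3.4 Regular events

We fix the following parameters.

- $n_*=\lceil C_1\nu^a/\epsilon\rceil$, with $C_1\ge1$ chosen from (13) so that $\bar n/n_*\le\epsilon/4$.
- $\eta$ is the largest power of $1/2$ not exceeding $\min(\eta_0,n_*^{-4})$. Here $\eta_0$ is a sufficiently small constant, depending on $N,m,Y,\gamma$.
- $K=\eta^{-9\gamma}$.
- $j_*$ is the first level with $2^{-j_*}\le\eta\theta$.

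Then $\epsilon\ge\eta^{1/4}$ and $L,j_*\lesssim\ln^2(1/\eta)$.

From now on cells have level at most $j_*$, so there are $O(4^{j_*})$ of them. The *fine subcells* of a cell of side $\ell$ are its dyadic subcubes of side $\eta^2\ell$. The grid offset is drawn uniformly from $[0,1)^3$. An event is called *regular* if:

- **(R1)** it has at most $n_*$ partons;
- **(R2)** whenever a cell or fine subcell of side $\ell$ contains a parton, that parton is at least $\eta\ell$ from its boundary;
- **(R3)** no cell of level $j_*$ contains two partons;
- **(R4)** every cell has at most $K$ occupied fine subcells.

A regular event was regular at all earlier times. Let $\mathcal C_S=\mathbf Q(1_S)^2$ be the Casimir operator of a cell. These operators commute, since any two cells are nested or disjoint.

**Lemma 1.** *(a) Averaged over the offset, the probability of an irregular event at time $Y$ is at most $\epsilon/2$.*

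*(b) For every offset and every $t\le Y$, the probability that the event is regular and that a measurement gives $\mathcal C_S>K^2$ for some cell is at most $\eta^8$.*

*Proof.* For the levels in use, the right side of (15), summed over levels, is $\lesssim\eta^{-2}$. Choose $p\ge11/\gamma$.

(b) Let $f_S(z)=\min(1,\operatorname{dist}(z,S^c)/\eta\ell)$. Then $\eta^\gamma f_S$ satisfies the hypothesis of the Proposition. In a regular event $Q_a(f_S)=Q_a(1_S)$, by (R2).

The projection of a singlet on the eigenspace $\mathcal C_S=c$ is again a singlet, so it has $\langle Q_3(1_S)^2\rangle=c/(N^2-1)$. Jensen's inequality in each eigenspace gives $\langle\mathcal C_S^p\rangle\lesssim\langle Q_3(1_S)^{2p}\rangle$. By Markov's inequality the probability in question is $\lesssim K^{-2p}\eta^{-2p\gamma-2}$. This is below $\eta^8$ for small $\eta_0$.

(a) Condition (R1) fails with probability at most $\epsilon/4$. The offset is independent of the cascade, so (R1) holds and (R2) fails with probability $\lesssim n_*\eta\ln^2(1/\eta)$. While (R1) holds, the emission density is $\lesssim n_*^2/\theta^2$. Hence (R3) fails during that time with probability $\lesssim n_*^3\eta^2$.

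For (R4), fix a cell $B$ of side $\ell$. Let $n_B$ count the emissions into empty fine subcells of $B$ that occur while the earlier partons satisfy (R2). Such an emission is at least $\ell_0=\eta^3\ell$ from every earlier parton. In its rate we may therefore replace $\phi$ by

$$\tilde\phi(w,z)=\phi(w,z)\min(1,|w-z|/\ell_0)^2,$$

which obeys (2) with $\ell_0$ in place of $\theta$. Define the Gaussian field $G_B(z)=\sum_\lambda\int_B\tilde\phi_\lambda(w,z)\,\xi_\lambda(dw)$, with auxiliary white noises $\xi_\lambda$. The intensity of $n_B$ is at most

$$\mu_B=(N^2-1)\,\mathbb E_\xi\langle Q_3(G_B)^2\rangle.$$

The variance of $G_B(z)-G_B(z')$ is $\lesssim\min(\ln(1/\eta),r^2/\ell_0^2)$. If $R=\min(R(z),R(z'))\ge20\ell$, it is also $\lesssim(\ell/R)^2\min(1,r/R)^2$. Thus $\eta^{4\gamma}G_B$ satisfies the hypothesis of the Proposition. The inequalities of Jensen and Markov give

$$\sum_B\Pr\Big(\int_0^Y\mu_B\,dt>K/4\Big)\lesssim K^{-p}\eta^{-8p\gamma-2}\le\eta^9.$$

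The process $\exp[n_B-(e-1)\int\mu_B\,dt]$ is a supermartingale. So the probability that $m+n_B>K$ while $\int\mu_B\,dt\le K/4$ is at most $e^{m-K/2}$. Its sum over all cells is $\lesssim\eta$.

All contributions other than that of (R1) are $o(\eta^{1/4})$. Their sum is below $\epsilon/4$ for small $\eta_0$. ∎

## 4 Monte Carlo description

**Basic Facts**

| | |
|---|---|
| Input: | hard directions and colour state; $Y$, $\theta$, $\epsilon$ |
| Output: | one unit-weight event and its colour state |
| Storage: | a tensor network on the tree of occupied cells |
| Time steps: | $M=\lceil\eta^{-3}\rceil$, of length $\tau=Y/M$ |
| Bond dimension: | $D=\lceil\exp(C_2K^5)\rceil$, with $C_2$ fixed in section 4.3 |

### 4.1 Event generation

For at most $n_*+2$ partons,

$$\|\Gamma\|\le\int dw\sum_\lambda\|E_\lambda(w)\|^2\le1/\eta, \tag{18}$$

since the integral is $\lesssim n_*^2L$.

Each cell $B$ cuts the partons into those inside it and those outside. A colour vector $\chi$ has a Schmidt decomposition $\sum_k\sigma_k\,u_k\otimes v_k$ across this cut. We write $\|\chi\|_B=\sum_k\sigma_k$, which is a norm.

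First draw the grid offset, and declare failure if the hard event is irregular. Then set $\chi=\psi_0$ and repeat the following $M$ times.

1. Apply one of the operators
$$c\,(1-\tau\Gamma/2),\qquad c\sqrt\tau\,E_\lambda(w),\qquad c=(1+\tau^2/\eta^2)^{-1/2}.$$
Each is chosen with probability, or density, equal to the squared norm of the result. These sum to at most one, and the remainder counts as failure. An emitted gluon receives a time uniform within the step. Fail if the event becomes irregular.
2. Project on $\mathcal C_S\le K^2$ for every cell $S$.
3. Visit the cells in a fixed order. At each one, delete the Schmidt components of the current vector that have $\sigma_k^2\le\|\chi\|^2/D$.
4. Continue with probability equal to the fraction of the squared norm that survived steps 2 and 3, and otherwise fail. Normalize $\chi$.

On failure the bare hard event is returned. Every event has weight one.

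For the analysis, let $\chi_h$ be the vector obtained along the history $h$ without normalizing. Its squared norm is the density for reaching $h$ without failure. Sums over $h$ include integrals over continuous labels.

### 4.2 Colour entanglement

**Lemma 2.** *No operation in steps 2 and 3 increases the Schmidt rank or $\|\chi\|_B$ at any cell $B$. After step 3 the vector is a singlet, obeys all the bounds $\mathcal C_S\le K^2$, and has all ranks at most $D$.*

*Proof.* On singlets $\mathcal C_S=\mathcal C_{S^c}$, by colour conservation. (Colour conservation is used in a similar way in [8].) The projection for $S$ in step 2 can therefore be applied either inside $S$ or outside it. The same is true of a Schmidt truncation at $S$.

Cells are nested or disjoint, so one of $S$ and $S^c$ lies wholly on one side of the cut $B$. A projection on one side increases neither the rank nor the sum of singular values.

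A truncation is a spectral projection of the reduced density matrix, which commutes with colour rotations. It therefore preserves singlets. Finally, for any two cells, a truncation at one and a Casimir projection at the other can be placed on disjoint sets of partons. Hence step 3 preserves the Casimir bounds. ∎

**Lemma 3.** *At every stage and for every cell $B$, $\sum_h\|\chi_h\|_B^2\le\exp(CK^5)$.*

*Proof.* Consider a regular event at the start of a time step, and a pair $u,v$ of Schmidt vectors across $B$. They obey the Casimir bounds for all cells on their respective sides. Split the current as $J=J_{\rm in}+J_{\rm out}$ and put

$$\alpha(w)^2=\sum_{\lambda,b}\|J^b_{\lambda,\rm in}(w)u\|^2,\qquad\beta(w)^2=\sum_{\lambda,b}\|J^b_{\lambda,\rm out}(w)v\|^2,$$

$$\Lambda=\int dw\,\alpha\beta+\int_{w\notin B}dw\,\alpha^2+\int_{w\in B}dw\,\beta^2.$$

*We first show that $\Lambda\lesssim K^5$.* The outside of $B$ is covered by $O(j_*)$ disjoint cells, the siblings of $B$ and of its ancestors. Cells of level zero count as siblings of one another. In each of these cells, and in $B$, choose a representative parton for every occupied fine subcell. Let $x_i$ be the position of the representative of parton $i$, and write

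$$\phi(w,z_i)=\phi(w,x_i)+\big[\phi(w,z_i)-\phi(w,x_i)\big].$$

Correspondingly $\alpha\le\alpha_0+\alpha_1$ and $\beta\le\beta_0+\beta_1$.

The first term couples only to the total charges of fine subcells. Each has Casimir at most $K^2$. For a subcell beyond level $j_*$ this follows from (R3). By (R4) and $\int dw\,|\phi|^2\lesssim L$,

$$\int dw\,(\alpha_0^2+\beta_0^2)\lesssim j_*^2K^4L\lesssim K^5.$$

The other terms are bounded parton by parton. Let $y$ be any point on the other side of the cut from $z_i$. By (R2), $|z_i-x_i|\le2\eta|z_i-y|$. Using (2), and splitting the integral at $|w-z_i|=2|z_i-x_i|$ and at $|w-z_i|=|z_i-y|/2$, we find

$$\int dw\,|\phi(w,z_i)-\phi(w,x_i)|\,|\phi(w,y)|\lesssim\eta\ln(1/\eta).$$

This covers each pair of partons in $\alpha_1\beta_0$, $\alpha_0\beta_1$ and $\alpha_1\beta_1$. Likewise, the integral of $|\phi(w,z_i)-\phi(w,x_i)|^2$ over the other side of the cut is $\lesssim\eta^2$. Altogether these terms contribute $\lesssim n_*^2\eta\ln(1/\eta)\lesssim1$. Hence $\Lambda\lesssim K^5$.

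*We now follow one time step.* Let $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ be the rates built from the two partial currents. Then

$$1-\tfrac\tau2\Gamma=(1-\tfrac\tau2\Gamma_{\rm in})(1-\tfrac\tau2\Gamma_{\rm out})-\tau\int dw\sum_{\lambda,b}J^b_{\lambda,\rm in}J^b_{\lambda,\rm out}-\tfrac{\tau^2}4\Gamma_{\rm in}\Gamma_{\rm out}.$$

The triangle and Cauchy–Schwarz inequalities, with (18), give

$$\big\|(1-\tfrac\tau2\Gamma)\,u\otimes v\big\|_B^2\le1-\tau\int dw\,(\alpha^2+\beta^2-2\alpha\beta)+O(\tau^2/\eta^2). \tag{19}$$

For an emission at $w\in B$, the inside current gives one product vector, and the outside current gives a sum of $N^2-1$ product vectors. Hence

$$\sum_\lambda\|E_\lambda(w)\,u\otimes v\|_B^2\le\alpha^2+2N\alpha\beta+N^2\beta^2. \tag{20}$$

For $w\notin B$ the same holds with $\alpha$ and $\beta$ exchanged.

Add $\tau\int dw$ of (20) to (19). The large terms, which describe radiation within one side, cancel between real and virtual contributions. The total is at most

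$$1+C\tau\Lambda+C\tau^2/\eta^2\le1+C'\tau K^5.$$

Minkowski's inequality over the Schmidt components shows that step 1 multiplies $\sum_h\|\chi_h\|_B^2$ by at most this factor. Discarding irregular events only lowers the sum. By Lemma 2, steps 2 and 3 do not raise it. Its initial value is at most $N^{2m}$, and there are $Y/\tau$ steps. ∎

### 4.3 Systematic errors

Fix the offset. Let $\varrho_k$ be the exact ensemble $\{|\psi_h\rangle\langle\psi_h|\}$ at time $k\tau$, restricted to regular events. Let $\tilde\varrho_k$ be the corresponding ensemble of the $\chi_h$. We use the trace norm, summed over histories.

Denote step 1 by $\mathcal K$ and step 2 by $\mathcal P$. Both are completely positive and do not increase the trace. Consequently

$$\|\tilde\varrho_{k+1}-\varrho_{k+1}\|_1\le\|\tilde\varrho_k-\varrho_k\|_1+\|\mathcal K\varrho_k-\varrho_{k+1}\|_1+\|\mathcal P\varrho_{k+1}-\varrho_{k+1}\|_1+\|\tilde\varrho_{k+1}-\mathcal{PK}\tilde\varrho_k\|_1.$$

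We shall use the fact that projecting away a total squared norm $x$ changes an ensemble by at most $2\sqrt x$. This follows from the Cauchy–Schwarz inequality. The three errors per step are as follows.

*Time step.* By (18), the exact probability of two emissions in one step is $O(\tau^2/\eta^2)$. The no-emission operator differs from the exact one by the same order. The one-emission operator differs by $O(\tau/\eta)\|E_\lambda(w)\|$, and is integrated over a time $\tau$. The error is therefore $O(\tau^2/\eta^2)=O(\eta^4)$.

*Casimir projection.* This term involves only the exact cascade. By Lemma 1(b) it is at most $2\eta^4$.

*Truncation.* The squared norm deleted at a cell $B$ is at most

$$D^{-1/2}\|\chi\|\sum_k\sigma_k\le D^{-1/2}\|\chi\|_B^2.$$

By Lemma 3, the error summed over cells is $\lesssim4^{j_*}D^{-1/4}\exp(CK^5/2)$. We choose $C_2$ so that this is at most $\eta^4$.

After $M$ steps the accumulated error is $O(\eta)$. Average over the offset and restore the irregular events by Lemma 1(a). The trace-norm difference from the exact ensemble is then at most $\epsilon/2+O(\eta)$, and so is the failure probability. The trace distance is half the trace norm. With failed events included, it is at most $\epsilon/2+O(\eta)\le\epsilon$.

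This proves part 2 of the theorem. Part 1 follows by tracing over colour.

### 4.4 Running time

The occupied cells, joined to a common root, form a tree with $O(n_*j_*)$ nodes of bounded degree. By (R3) each leaf holds one parton. Empty cells need no work.

By Lemma 2, the state can be stored on this tree with bond dimension at most $D$. Scalar products, Schmidt decompositions and lossless recompression of such a network take polynomial time [15]. The operators $E_\lambda$, $\Gamma$ and $\mathcal C_S$ are sums of $O(n_*^2)$ product operators, so they too can be applied in polynomial time.

Step 1 needs one veto trial, with the overestimate $Nn\sum_i|\phi(w,z_i)|^2$ for the emission density from $n$ partons.

In step 2, the eigenvalues of $\mathcal C_S$ are multiples of $1/2N$ in $[0,Nn_*^2]$. The projection is thus a polynomial in $\mathcal C_S$ of degree $O(n_*^2)$. By the argument of Lemma 2, no partial result in its evaluation has larger ranks than the input. We recompress after each multiplication.

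The total cost is polynomial in $D$ and $1/\eta$, and so at most $\exp(C\eta^{-45\gamma})$. Since $1/\eta\lesssim(\nu/\epsilon)^{4a}$, the choice $\gamma=\min(1/4,\delta/(180a))$ proves part 3. ∎

## 5 Standardization

### 5.1 Interfaces to electroweak generators

The interface of [1] passes the three numbers $|A|^2$, $|A_{\rm I}|^2$ and $|A_{\rm II}|^2$. These already suffice for the distribution of soft gluons.

The normalized flows satisfy $\langle{\rm I}|{\rm II}\rangle=1/N$. Take

$$\psi_0=\frac{|A_{\rm I}|\,|{\rm I}\rangle+e^{i\vartheta}|A_{\rm II}|\,|{\rm II}\rangle}{|A|},\qquad\cos\vartheta=\frac{N\Delta}{2|A_{\rm I}||A_{\rm II}|}.$$

Let $\mathcal M_h$ be the operator acting on $\psi_0$ in (4). The currents are real, so the Fierz identity shows that $\langle{\rm I}|\mathcal M_h^\dagger\mathcal M_h|{\rm II}\rangle$ is real. The undetermined sign of $\vartheta$ therefore affects no probability. Unnormalized rates are linear in the three numbers, so the same prescription holds after a sum over helicities.

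No flow has to be chosen. For the soft cascade, the uncertainty band of [1] is replaced by an error $\epsilon$ set by the user.

### 5.2 Further problems

The limit studied is $\theta\to0$ at fixed $Y$ and fixed number of hard partons. The constants grow with $Y$ and $1/\delta$, and we have not optimized them. We do not claim that the bond dimensions used here are practical at collider multiplicities.

The proof uses the smooth cut-off (1). It does not directly cover the excluded cones of [8,9].

Recoil, hard collinear splittings, $g\to q\bar q$ and coloured incoming partons are not included. The hard partons are created at one point, which for resonant W pairs is appropriate only for gluons softer than the W width. The effect of $\Delta$ on hadronization remains a matter for models.

## 6 Summary and Recommendations

The exponential size of colour space does not force an exponential running time. At a fixed energy range, unit-weight events of the full-colour soft cascade can be generated classically in time $\exp(\bar n^{\,o(1)})$, with a total variation error smaller than any prescribed inverse power of $\bar n$. The central estimate is (15), in which all even moments of the local colour charges, from the fourth on, are bounded by one and the same power of the multiplicity.

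The bound is still larger than any polynomial. Whether a polynomial-time classical generator exists remains open, and quantum algorithms such as [9] may retain an advantage.

For future programs, the proof suggests arranging the tensor network as a tree in angle, since colour conservation then makes cuts on cell charges harmless at every bond. It also suggests monitoring the cell Casimirs and the sums of Schmidt coefficients, which together control the compression error.

## References

[1] I.G. Knowles, T. Sjöstrand et al., *QCD event generators*, in *Physics at LEP2*, CERN 96-01.

[2] S. Plätzer and M. Sjödahl, arXiv:1201.0260; S. Plätzer, M. Sjödahl and J. Thorén, arXiv:1808.00332.

[3] Z. Nagy and D.E. Soper, arXiv:1202.4496 and arXiv:1902.02105.

[4] R. Ángeles Martínez et al., arXiv:1802.08531; M. De Angelis, J.R. Forshaw and S. Plätzer, arXiv:2007.09648; J.R. Forshaw, S. Plätzer and F. Torre González, arXiv:2505.13183.

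[5] K. Hamilton, R. Medves, G.P. Salam, L. Scyboz and G. Soyez, arXiv:2011.10054; J. Holguin, J.R. Forshaw and S. Plätzer, arXiv:2011.15087.

[6] H. Weigert, hep-ph/0312050; Y. Hatta and T. Ueda, arXiv:1304.6930; see also S. Caron-Huot, arXiv:1501.03754.

[7] B. Chargeishvili, *A billion colour states: exact soft-gluon evolution beyond leading colour for many-jet QCD*, arXiv:2611.29072.

[8] S. Plätzer, M. Spannowsky and S. Williams, *Soft parton showers as open quantum systems with a growing tensor network*, arXiv:2612.35011.

[9] J.Y. Araz et al., *Full-colour parton showers on a quantum computer*, arXiv:2612.35013.

[10] S. Arora, J. ACM **45** (1998) 753.

[11] D. Kim et al., *Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems*, arXiv:2509.12014.

[12] A. Bassetto, M. Ciafaloni and G. Marchesini, Phys. Rep. **100** (1983) 201; Yu.L. Dokshitzer, V.A. Khoze, A.H. Mueller and S.I. Troyan, *Basics of Perturbative QCD* (Editions Frontières, 1991).

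[13] I. Balitsky, Nucl. Phys. **B463** (1996) 99.

[14] G. Marchesini and A.H. Mueller, hep-ph/0308284.

[15] Y.-Y. Shi, L.-M. Duan and G. Vidal, Phys. Rev. **A74** (2006) 022320.
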